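\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Impossible triple intersections]{Impossible triple intersections in the Legendre family of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the Legendre curves $E_\la:y^2=x(x-1)(x-\la)$. For distinct $\al,\beta\in\bC\setminus\{0,1\}$, let $T(\al,\beta)$ be the set of $\la$ for which the points with $x$-coordinates $\al$ and $\beta$ are both torsion on $E_\la$. This set is finite by a theorem of Masser and Zannier. We prove Stoll's conjecture that it has at most two elements for all but finitely many pairs $(\al,\beta)$. The bound is attained infinitely often. We also prove the same bound for points of small canonical height, with a threshold independent of $\al$ and $\beta$.
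\end{abstract}
\maketitle

\section{Introduction}

For $\la\in\bC\setminus\{0,1\}$ let $E_\la$ be the elliptic curve $y^2=x(x-1)(x-\la)$, and let $P_\la(\al)\in E_\la$ be a point with $x$-coordinate $\al$. Given distinct $\al,\beta\in\bC\setminus\{0,1\}$, put
$$T(\al,\beta)=\{\la\in\bC\setminus\{0,1\}~:~P_\la(\al),P_\la(\beta)\in(E_\la)_{tors}\}.$$
Masser and Zannier showed that $T(2,3)$ is finite \cite{MZ1}, and then that every $T(\al,\beta)$ is finite \cite{MZ2}. DeMarco, Wang and Ye \cite{DWY} extended this to points of small height.

These sets appear to be very small. Stoll \cite{Stoll} determined them when $\al$ and $\beta$ are not $2$-adically close, and proved that $\#T(\al,\beta)\le1$ unless both numbers are algebraic. Mavraki \cite{Mav} gave a dynamical form of the $2$-adic argument, and solved the analogous problem for the isotrivial family $y^2=x^3+\la$ when $\al/\beta\in\bQ$. After extensive computations, Stoll conjectured that only finitely many pairs satisfy $\#T(\al,\beta)\ge3$. Our main result confirms this.

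\begin{theorem}\label{main}
We have $\#T(\al,\beta)\le2$ for all but finitely many pairs of distinct $\al,\beta\in\bC\setminus\{0,1\}$. Equality holds for infinitely many pairs.
\end{theorem}

Points of small height obey the same bound. Write $\hat h_\la$ for the N\'eron--Tate height on $E_\la(\overline\bQ)$.

\begin{theorem}\label{small}
There is an absolute constant $\varepsilon>0$ with the following property. If $\al,\beta\in\overline\bQ\setminus\{0,1\}$ are distinct and $\#T(\al,\beta)\le 2$, then at most two $\la\in\overline\bQ\setminus\{0,1\}$ satisfy
$$\hat h_\la(P_\la(\al))+\hat h_\la(P_\la(\beta))<\varepsilon.$$
\end{theorem}

Let us compare this with what is known. Uniform bounds in problems of this type have been obtained by DeMarco, Krieger and Ye \cite{DKY} and, for split maps on $(\mathbb P^1)^n$, by DeMarco and Mavraki \cite{DM} and by Ji and Yap \cite{JY}. One can also approach them by applying the relative Bogomolov theorem of K\"uhne \cite{Kuhne}, or the relative Manin--Mumford theorem of Gao and Habegger \cite{GH}, to fibered powers. These general results do not identify the optimal bound. For that, one has to exclude every family along which the torsion conditions become dependent, whatever the isogenies, torsion orders and integer coefficients involved. The following theorem does this, and its proof occupies most of the article.

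\begin{theorem}\label{curves}
Let $F$ be an algebraic closure of the function field of a complex curve. Let $\al,\beta,\la_1,\la_2,\la_3\in F\setminus\{0,1\}$ be not all constant, with $\al\ne\beta$ and the $\la_i$ distinct. Put $E_i=E_{\la_i}$, $P_i=P_{\la_i}(\al)$ and $Q_i=P_{\la_i}(\beta)$. Then the point
$$\mathbf P=(P_1,Q_1,P_2,Q_2,P_3,Q_3)\in E_1^2\times E_2^2\times E_3^2$$
lies in no algebraic subgroup of dimension at most $1$.
\end{theorem}

As in \cite{Mav,Stoll}, our method is non-archimedean, but the valuations we use are the places of $F$ where the curves degenerate. Expansions at such places were used by Stoll in the transcendental case, and by Habegger \cite{Hab} to control torsion anomalous curves in the Weierstrass family. Here we compare the Tate parameters of one $x$-coordinate on several curves, up to second order. We then use monodromy to move to a place where the resulting constraints fail.

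The article is arranged as follows. In Section \ref{reduction} we deduce Theorems \ref{main} and \ref{small} from Theorem \ref{curves}. Section \ref{local} sets up the local expansions and shows that in a counterexample to Theorem \ref{curves} either three or two of the curves carry a non-torsion coordinate of $\mathbf P$. These cases are ruled out in Sections \ref{three} and \ref{two}.

\section{The Legendre family: reduction to curves}\label{reduction}

We will use the following two results.

\begin{theorem}[Stoll \cite{Stoll}]\label{S}
If $\al,\beta\in\bC\setminus\{0,1\}$ are distinct and not both algebraic, then $\#T(\al,\beta)\le1$.
\end{theorem}

\begin{theorem}[{K\"uhne \cite[Theorem 1]{Kuhne}}]\label{K}
Let $W$ be an irreducible variety over $\overline\bQ$, and let $\mathbf P$ be a section of a fibered product of elliptic schemes over $W$. Suppose that $\mathbf P$ lies in no algebraic subgroup of the geometric generic fiber of dimension at most $\dim W$. Then for some $\varepsilon>0$ the points of $W(\overline\bQ)$ at which $\mathbf P$ has N\'eron--Tate height less than $\varepsilon$ are not Zariski dense.
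\end{theorem}

Let $\mathcal U\subset\mathbb A^5_{\overline\bQ}$ consist of the tuples $(\al,\beta,\la_1,\la_2,\la_3)$ with no entry equal to $0$ or $1$, with $\al\ne\beta$, and with the $\la_i$ distinct. The point $\mathbf P$ defines a section over a finite cover of $\mathcal U$. For an irreducible subvariety $W\subset\mathcal U$, let $\rk W$ be the dimension of the smallest algebraic subgroup containing $\mathbf P$ at a geometric generic point of $W$. In this section we take Theorem \ref{curves} for granted.

\begin{proposition}\label{rank}
If $\dim W\ge1$, then $\rk W>\dim W$.
\end{proposition}

\begin{proof}
Let $W$ be a counterexample of least dimension. By Theorem \ref{curves} we have $\dim W\ge2$. Also $\rk W\ge1$, since otherwise a curve in $W$ would be a counterexample.

Some coordinate of $\mathbf P$, say $P_1$, is non-torsion with $(\la_1,\al)$ non-constant on $W$. This is clear if $\al$ and $\beta$ are both non-constant. Otherwise we use that $P_\la(x)$ is non-torsion when exactly one of $\la,x$ is constant. If $\al$ is constant, this applies to $P_i$ for a non-constant $\la_i$, or to $Q_1$ if there is no such $\la_i$.

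Now $P_1$ is torsion on infinitely many prime divisors of $W$. Indeed, this is clear if $\la_1$ is constant or if $(\la_1,\al)$ is dominant. In the remaining case $P_1$ comes from a non-torsion section of a non-isotrivial elliptic scheme over a curve. Such a section has infinitely many torsion values, by Siegel's theorem over function fields applied to its multiples.

Spread out the smallest subgroup containing $\mathbf P$ over a dense open subset of a finite cover of $W$, so that it surjects onto the first factor in every fiber. Take one of our divisors $W'$ meeting the image of this open set. On $W'$ the point $\mathbf P$ lies in the preimage of a finite subgroup of the first factor. Hence $\rk W'\le\rk W-1\le\dim W'$, contradicting minimality.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{small}]
By Proposition \ref{rank}, Theorem \ref{K} and Noetherian induction, there is an $\varepsilon>0$ such that $\mathbf P$ has height less than $3\varepsilon$ at only finitely many points of $\mathcal U(\overline\bQ)$. After decreasing $\varepsilon$, it is torsion at each of them. This gives Theorem \ref{small} and, together with Theorem \ref{S}, the first assertion of Theorem \ref{main}.

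The section $P_\la(1/\la)$ meets the $2$-torsion section $P_\la(\la)$ at $\la=-1$, so it is non-torsion. As above, it has infinitely many torsion values $\al\neq-1$. Each satisfies $\al\in T(\al,1/\al)$, and the symmetry $(x,\la)\mapsto(1/x,1/\la)$ gives $1/\al\in T(\al,1/\al)$ as well.
\end{proof}

\begin{corollary}
Fix $D\ge1$ and consider the pairs with $[\bQ(\al,\beta):\bQ]\le D$. Those with $T(\al,\beta)\neq\emptyset$ lie on finitely many plane curves, and only finitely many have $\#T(\al,\beta)\ge2$.
\end{corollary}

\begin{proof}
By Theorem \ref{main} and \cite{MZ2}, the sets $T(\al,\beta)$ have bounded size. They are Galois stable over $\bQ(\al,\beta)$, so their elements have bounded degree. Merel's theorem \cite{Merel} then bounds the orders of the two points in terms of $D$, which gives the first assertion. The tuples $(\al,\beta,\la_1,\la_2)$ with $\la_1\ne\la_2$ and all four orders bounded form a variety over $\bQ$. By Theorem \ref{S} it has no transcendental point, so it is finite.
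\end{proof}

\section{The Legendre family: expansions at the cusps}\label{local}

For the rest of the article we fix a counterexample to Theorem \ref{curves}. There are then an elliptic curve $E$ and a point $R\in E(F)$ such that a nonzero multiple of each $P_i$ and $Q_i$ is the image of $R$ under a homomorphism. Put
$$I=\{i~:~P_i\text{ and }Q_i\text{ are not both torsion}\}.$$
The curves $E_i$ with $i\in I$ are isogenous to $E$.

\begin{lemma}\label{first}
At least one of $\al,\beta$ is non-constant, $\#I\ge2$, and all $\la_i$ are non-constant.
\end{lemma}

\begin{proof}
Suppose that $\al,\beta$ are constant and $\la_i$ is not. Over $\bC(\la_i)$, the point $P_i$ is ramified at exactly one place of good reduction, and $Q_i$ at a different one. So they are independent, a contradiction. Theorem \ref{S}, applied after embedding $\bQ(\al,\beta,\la_1,\la_2,\la_3)$ in $\bC$, now gives $\#I\ge2$.

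Say $\al$ is non-constant and $1,2\in I$. If $\la_i$ is constant then $i\in I$, so $\la_1$ and $\la_2$ are both constant. Pulling back invariant differentials shows that $d\al/y(P_1)$ is a constant multiple of $d\al/y(P_2)$. Then $(\al-\la_1)/(\al-\la_2)$ is constant, which is false.
\end{proof}

In particular, for $i,j\in I$ the group $\mathrm{Hom}(E_i,E_j)$ is generated by a cyclic isogeny.

Let $\Sigma=\{0,1,\infty\}$, and let $S_3$ be the group of M\"obius maps preserving $\Sigma$. Each $\sigma\in S_3$ lifts to a map $E_\la\to E_{\sigma(\la)}$ which is a group isomorphism followed by a $2$-torsion translation. We may therefore apply $\sigma$ to all five functions at any time.

\subsection{Tate parameters}
A place $v$ of $F$, trivial on $\bC$, embeds $F$ in the field $\bK$ of complex Puiseux series. Let $\fm$ be the maximal ideal of its valuation ring. We write $f\to a$ if $f$ takes the value $a$ at $v$, and $f\sim g$ if $f/g\to1$. The symbols $o$ and $O$ refer to $v$. The \emph{depth} of $f$ is $v(f)$, $v(1-f)$ or $v(1/f)$ if $f$ tends to $0$, $1$ or $\infty$ respectively, and is $0$ otherwise. We call $v$ a \emph{cusp} of $E_\la$ if $\la$ has positive depth, and we denote the depth of $\la_i$ by $\ell_i$.

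Suppose that $\la\to0$, with depth $\ell$. Then $E_\la(\bK)=\bK^*/q^{2\bZ}$, where $\la=16q-128q^2+\cdots$. For $x\in\bK\setminus\{0,1\}$ choose $z$ with
$$x=\frac{-4z}{(1-z)^2},\qquad v(z)\ge0.$$
Thus $z\sim-x/4$ if $x\to0$. A Tate parameter $Z$ of $\pm P_\la(x)$, with $0\le v(Z)\le\ell$, is given by
\begin{equation}\label{am}
z=Z\prod_{k\ge0}\left(\frac{1-q^{2k+1}/Z}{1-q^{2k+1}Z}\right)^{2(-1)^k}.
\end{equation}
This is Jacobi's Fourier series for the amplitude \cite[\S22.16]{DLMF}, written with $x=1/\mathrm{sn}^2$ and $z=\exp(2\sqrt{-1}\,\mathrm{am})$.

If $v(x)<\ell$, put $y=q/z$. Inverting \eqref{am} gives
\begin{equation}\label{inv}
\log(Z/z)=(1-z^2)\bigl(2y-3(1+z^2)y^2+\cdots\bigr),
\end{equation}
where the last factor is a power series in $y$ with coefficients in $\bQ[z^2]$. If $\tilde\la\to0$ is a second parameter of depth greater than $v(x)$, we obtain
\begin{equation}\label{diff}
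\log(Z/\tilde Z)=2(1-z^2)(y-\tilde y)\Bigl(1-\tfrac32(1+z^2)(y+\tilde y)+O(y^2)+O(\tilde y^2)\Bigr).
\end{equation}
If $v(x)\ge\ell$, then $Z=q\eta$ with $\eta$ a unit, and
\begin{equation}\label{far}
z=q(\eta+\eta^{-1}-2)\bigl(1+2(\eta+\eta^{-1})q^2+\cdots\bigr),
\end{equation}
where the last factor is a power series in $q^2$ over $\bZ[\eta^{\pm1}]$. When $\la$ tends to $1$ or $\infty$, we define $q$ and $Z$ after applying an element of $S_3$.

\subsection{The choice of a cusp}\label{choice}
Let $\la\in F$ be non-constant, and let $T_a\in E_\la[2]$ be the point with $x$-coordinate $a\in\Sigma\cup\{\la\}$. At a cusp with $\la\to\xi$, the function $v/2\ell$ on $\bK^*/q^{2\bZ}$ gives a homomorphism $\chi:E_\la(\bK)\to\bQ/\bZ$, defined up to sign. Let $\mu\cong\bQ/\bZ$ be the torsion subgroup of $\ker\chi$. We use the following standard facts.
\begin{itemize}
\item We have $\mu[2]=\{O,T_\la-T_\xi\}$, so $\mu[2]$ and $\xi$ determine each other.
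\item If $x(P)$ has depth $s\le\ell$ and does not tend to a point of $\Sigma\setminus\{\xi\}$, then
\begin{equation}\label{trop}
\chi(P-T_\xi)=\pm\frac{\ell-s}{2\ell}.
\end{equation}
This applies to every torsion point with $x(P)\notin\Sigma$.
\item A cyclic isogeny $\phi$ of degree $N$ acts on Tate uniformizations by $Z\mapsto Z^{\pm d}$, where $d=\#(\mu\cap\ker\phi)$. It maps $\ker\chi$ into the corresponding kernel, and multiplies $\ell$ by $d^2/N$.
\item Every \emph{primitive} character of $(E_\la)_{tors}$, that is, one with kernel isomorphic to $\bQ/\bZ$, occurs as $\pm\chi$ for some cusp. Indeed, $\mathrm{Gal}(F/\bC(j))$ permutes the cusps and acts on the torsion, up to sign, through all of $\mathrm{SL}_2(\widehat\bZ)$.
\end{itemize}

\subsection{Local constraints}

\begin{lemma}\label{formal}
Let $i\in I$, and let $v$ be a place with $v(\al),v(\beta)>\max\{0,v(\la_i)\}$. Then $\al/\beta$ tends to a positive rational number different from $1$.
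\end{lemma}

\begin{proof}
The points $P_i-T_0$ and $Q_i-T_0$ are nonzero and lie in the formal group at $v$. The ratio $r$ of their logarithms satisfies $r^2\sim\al/\beta$. It is a nonzero rational number because the points are dependent, and $r\neq\pm1$ because $\al\ne\beta$.
\end{proof}

The curves $E_i$ with $i\in I$ have the same cusps, and at such a cusp their parameters $q_i$ are pairwise multiplicatively dependent. Choose a compatible system of powers $t^r$, $r\in\bQ$, with $v(t^r)=r$, so that each of these $q_i$ is a \emph{monomial}, that is, a root of unity times some $t^r$. Every $f\in\bK^*$ can be written uniquely as
$$f=\lc(f)\,t^{v(f)}\exp(\Log f),\qquad\lc(f)\in\bC^*,\quad\Log f\in\fm.$$
We call $f$ \emph{cyclotomic} if $\lc(f)$ is a root of unity. Let $z_i,w_i$ be the Tate parameters of $P_i,Q_i$, and put $A_i=\Log z_i$ and $B_i=\Log w_i$.

By our hypothesis on $\mathbf P$, the $z_i,w_i$ with $i\in I$ span a line in the $\bQ$-vector space $\bK^*/\{\text{monomials}\}$. Call the cusp \emph{soft} if all of them are cyclotomic. This holds as soon as some product of their powers is cyclotomic without being a monomial. At a soft cusp the $A_i,B_i$ with $i\in I$ span a $\bQ$-line $\Lambda\subset\fm$. We write $\nu$ for the common valuation of its nonzero elements.

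From now on $z$ and $w$ are defined by $\al=-4z/(1-z)^2$ and $\beta=-4w/(1-w)^2$, with $v(z),v(w)\ge0$. We put
$$A=\Log z,\qquad B=\Log w,\qquad y_i=q_i/z,\qquad y_i'=q_i/w.$$
The next two lemmas hold equally for $\beta$.

\begin{lemma}\label{one}
Let $i\in I$ and $\la_i\to0$.
\begin{enumerate}
\item If $v(\al)>\ell_i$, then $v$ is soft, $A_i^2\sim z/q_i$ and $2\nu=v(\al)-\ell_i$.
\item If $\al\to\infty$ or $\al\to1$, then $v$ is soft, and $A_i^2\sim-4/\al$ or $A_i^2\sim4(1-\al)$ respectively.
\item If $v$ is soft and $v(\al)<\ell_i$, then $z$ is cyclotomic. If moreover $\al$ has depth $0$, then $\al$ tends to a real number greater than $1$.
\item If $v$ is soft and $v(\al)=\ell_i$, then $z/q_i$ tends to a negative real number, and $A=\gamma A_i+O(A_i^2)+O(q_i^2)$ for a constant $\gamma$ with $\re\gamma=0$. If moreover $z$ is cyclotomic, then $z\sim-q_i$ and
\begin{equation}\label{root3}
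A=\pm\sqrt{-3}\,A_i(1+o(1))+2q_i^2(1+o(1)).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{far} with $\eta=\exp A_i$, and parts (2) and (3) follow from \eqref{inv}. In (4) we have $\eta=\zeta\exp A_i$ for a root of unity $\zeta\ne1$, so \eqref{far} gives the first claims with $\gamma=(\zeta+1)/(\zeta-1)$. If $z$ is cyclotomic, then $\zeta+\zeta^{-1}-2=-1$, and so $\gamma=\pm\sqrt{-3}$.
\end{proof}

\begin{lemma}\label{pair}
Let $i\ne j$ be in $I$, with $\la_i,\la_j\to0$ and $\ell_i\le\ell_j$. Then $\al$ tends to neither $1$ nor $\infty$, and $v(\al)\le\ell_j$. If $v(\al)<\ell_i$, then $v$ is soft and $\nu=\ell_i-v(\al)$. If $v(\al)=\ell_i=\ell_j$, then $v$ is not soft.
\end{lemma}

\begin{proof}
Since $q_i$ and $q_j$ are distinct monomials, $v(q_i-q_j)=\ell_i$ and $q_j/q_i$ does not tend to a positive real number. The second fact, with Lemma \ref{one}(1) and (4), gives $v(\al)\le\ell_j$ and the last claim.

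If $v(\al)<\ell_i$, then \eqref{diff} shows that $v$ is soft, with $\nu=v(1-z^2)+\ell_i-v(z)$. If $\al$ tended to $1$ or $\infty$, Lemma \ref{one}(2) would give $\nu=v(1-z^2)$, a contradiction. Hence $v(1-z^2)=0$ and $v(z)=v(\al)$.
\end{proof}

\section{Three isogenous curves: a dichotomy and some impossible intersections}\label{three}

\begin{theorem}\label{not3}
The case $\#I=3$ does not occur.
\end{theorem}

Throughout this section we assume that $\#I=3$. At a cusp, let $\xi_i\in\Sigma$ be the value of $\la_i$.

\subsection{A dichotomy}

\begin{lemma}\label{types}
Every cusp is of one of the following types.
\begin{itemize}
\item[(D)] The $\xi_i$ are distinct, $\al$ and $\beta$ have depth $0$, and the cusp is not soft.
\item[(E)] The $\xi_i$ are equal, say to $0$, and $\min_i\ell_i$ is attained at least twice. Moreover, either $v(\al)=v(\beta)=\min_i\ell_i$, or $q_i=-q_j$ for some $i,j$.
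\end{itemize}
\end{lemma}

\begin{proof}
Suppose first that $(\xi_1,\xi_2,\xi_3)=(0,1,\infty)$. If $\al\to0$, then Lemma \ref{one}(2), applied after $x\mapsto1-x$ and $x\mapsto1/x$, gives $A_2^2\sim4\al\sim-A_3^2$. This is impossible in the $\bQ$-line $\Lambda$. By symmetry, $\al$ and $\beta$ have depth $0$. At a soft cusp, Lemma \ref{one}(3) would make both $\al$ and $1-\al$ tend to numbers greater than $1$. So we are in case (D).

Suppose next that $(\xi_1,\xi_2,\xi_3)=(0,0,1)$ and $\ell_1\le\ell_2$. If $\al$ had depth $0$, the cusp would be soft by Lemma \ref{pair}, and we would get the same contradiction. Hence $\al\to0$, and likewise $\beta\to0$. Lemma \ref{one}(2) for $\la_3$ shows that the cusp is soft and $2\nu=v(\al)=v(\beta)$. Lemma \ref{one}(1) then forces $v(\al)\le\ell_1$, and Lemma \ref{pair} forces $v(\al)<\ell_2$. So $z$ and $w$ are cyclotomic, and $\al/\beta$ tends to a root of unity. This contradicts Lemma \ref{formal} for $i=3$.

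It remains to treat $\xi_1=\xi_2=\xi_3=0$, with $\ell_1\le\ell_2\le\ell_3$. Put $s=v(\al)$, so that $0\le s\le\ell_2$. Assume that $\ell_1<\ell_2$. Lemma \ref{pair} gives $\nu=\ell_2-s$ if $s<\ell_2$, and $\nu=\ell_1-s$ if $s<\ell_1$. Hence $s\ge\ell_1$. If $s>\ell_1$, then $2\nu=s-\ell_1$. So the cusp is soft, and $(\ell_2-\ell_1)/\nu$ equals $1$, $3$ or $2$ according as $s=\ell_1$, $\ell_1<s<\ell_2$ or $s=\ell_2$. Thus $\nu$ determines $s$, and $v(\beta)=s$.

We have $s<\ell_3$ by Lemma \ref{pair}, so $z$ and $w$ are cyclotomic. Lemma \ref{formal} now yields $s=\ell_1$, and so $z\sim w\sim-q_1$. After changing the sign of $Q_1$ if necessary, $z_1\sim w_1$. Then \eqref{far} and \eqref{inv} give
$$\pm\sqrt{-3}\,(B_1-A_1)\sim\log(w/z)\sim B_3-A_3,$$
which is impossible in $\Lambda$. Therefore $\ell_1=\ell_2$.

Finally, suppose that $v(\al)$ or $v(\beta)$ is less than $\ell_1$. By \eqref{diff}, the quotient $(q_3-q_1)/(q_2-q_1)$ tends to a rational number. So $1$, $q_2/q_1$ and $q_3/q_1$ tend to three distinct collinear points, each of which is $0$ or lies on the unit circle. This forces $q_2=-q_1$.
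\end{proof}

\begin{lemma}\label{dichotomy}
All cusps have the same type.
\end{lemma}

\begin{proof}
Identify $\Sigma$ with $\mathbb F_3$. By Lemma \ref{types}, $\xi_1+\xi_2+\xi_3=0$ at every cusp. The $2$-adic Tate modules of the $E_i$ define three vertices of the trivalent Bruhat--Tits tree of $\mathrm{PGL}_2(\bQ_2)$. A cusp defines an end of this tree through $\mu$. By \S\ref{choice} every end occurs, and the three values of $\xi_i$ correspond to the three edges by which the ray to that end can leave the $i$-th vertex.

If the vertices are not all equal, one of them differs from the others and is a leaf of the subtree they span. Take two ends, lying beyond its two edges outside this subtree. They give different values to one $\xi_i$ and the same values to the other two, which is impossible.

So the vertices coincide, and $\xi_2,\xi_3$ are obtained from $\xi_1$ by fixed permutations $\xi\mapsto\pm\xi+k$ of $\mathbb F_3$. Since the sum always vanishes, both signs are $+$. Hence $\xi_2-\xi_1$ does not depend on the cusp.
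\end{proof}

\subsection{Excluding the two types}

We need one arithmetic fact.

\begin{lemma}\label{sixth}
Let $a\in\bC\setminus\{0,1\}$, and let $u_1,u_2,u_3\in\bC^*$ be such that $u_i+u_i^{-1}$ equals $2-4/a$, $2-4/(1-a)$ and $2-4a$ respectively. If the $u_i$ are pairwise multiplicatively dependent and none is a root of unity, then $a$ is a primitive sixth root of unity. In particular, the numbers $G_i=\bigl|\log|u_i|\bigr|$ are equal and nonzero.
\end{lemma}

\begin{proof}
We have $4\cosh G_i=|u_i+u_i^{-1}-2|+|u_i+u_i^{-1}+2|$. Hence the numbers $1/(1+\cosh G_i)$ are the side lengths $|a|,|1-a|,1$ of the triangle with vertices $0,1,a$, divided by its perimeter. In particular they add up to $1$. The multiplicative relations determine $(G_1,G_2,G_3)$ up to a common factor, so they determine it completely, and all $G_i$ are positive. Thus $a$ is not real. The same relations hold after any automorphism of $\bC$, so every conjugate of $a$ is $a$ or $\bar a$. Therefore $k=\bQ(a)$ is imaginary quadratic.

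At a finite place at most one of $4/a$, $4/(1-a)$, $4a$ is non-integral. By dependence, all $u_i$ are units. So $a$ and $1-a$ are units away from $2$. Also $u_i\notin k$, since $k$ has finitely many units. The conjugate of $u_i$ over $k$ is then $u_i^{-1}$, so every nonzero power of $u_i$ generates $k(u_i)$. Hence the fields $k(\sqrt{1-a})$, $k(\sqrt a)$ and $k(\sqrt{a(a-1)})$ coincide. It follows that $-a$ and $a-1$ are squares in $k$.

Since $-1$ is not a sum of two squares in $\bQ_2$, the prime $2$ does not split in $k$. So $a/\bar a$ and $(1-a)/(1-\bar a)$ are squares of units of $k$, and neither is $1$. If $k=\bQ(\sqrt{-1})$, the triangle has two right angles, which is absurd. Thus $k=\bQ(\sqrt{-3})$, the angles at $0$ and $1$ are multiples of $\pi/3$, and the triangle is equilateral.
\end{proof}

\begin{proof}[Proof of Theorem \ref{not3}]
We claim that $\al$ or $\beta$ takes a value in $\Sigma$ at a place that is not a cusp. This is clear if the cusps have type (D). Suppose they have type (E). The equality $q_i=-q_j$ would mean $\la_j=\la_i/(\la_i-1)$, and would give a cusp with $\xi_i\ne\xi_j$. So at every cusp $\al$ and $\beta$ tend to $\xi_1$ with depth $\min_i\ell_i$. Hence $\al/\beta$ and $(1-\al)/(1-\beta)$ are units at all cusps. They are not both constant, and the claim follows.

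We may thus assume that $\al$ has a pole at a place of good reduction. There $P_1,P_2,P_3$ reduce to $O$, so they are non-torsion. Let $\phi:E_1\to E_2$ be a cyclic isogeny, of degree $N$. For some coprime nonzero integers $b_1,b_2$ the point $b_2P_2-b_1\phi(P_1)$ is torsion. It reduces to $O$, so
\begin{equation}\label{rel}
b_2P_2=b_1\phi(P_1).
\end{equation}

\emph{Type (E).} Suppose that $N>1$, and choose a cusp with $\ell_2=N\ell_1$. Since the minimum of the $\ell_i$ is attained twice, $\al$ has depth $\ell_1$. By \eqref{trop}, $\chi(2P_1)=0$ and $\chi(2P_2)=\pm1/N$. So \eqref{rel} gives $N\mid b_2$. Then $(b_2/N)\hat\phi(P_2)-b_1P_1$ is torsion and reduces to $O$, so it vanishes. A cusp with $\ell_1=N\ell_2$ now gives $N\mid b_1$, contradicting coprimality. Hence $N=1$ and $\la_2=\sigma(\la_1)$ for some $\sigma\in S_3$. As $\xi_1=\xi_2$ at all cusps, $\sigma$ is the identity, a contradiction.

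\emph{Type (D).} At every cusp, Lemma \ref{sixth} applies to the value of $\al$ and the numbers $\lc(z_i)$, in some order. So $\al$ tends to a primitive sixth root of unity, and \eqref{rel} gives $|b_2|=|b_1|d$ with $d=\#(\mu\cap\ker\phi)$. Both $d=1$ and $d=N$ occur. Hence $N=1$ and $P_2=\pm\phi(P_1)$. The isomorphism $\phi$ acts on $x$-coordinates by an affine map over $\bQ(\la_1)$, which is not the identity because $\la_1\neq\la_2$. This map fixes $\al$, so $\al\in\bQ(\la_1)$. The finite values of $\al$ at the cusps are then rational, a contradiction.
\end{proof}

\section{Two isogenous curves: more impossible intersections}\label{two}

By Lemma \ref{first} and Theorem \ref{not3}, we may assume that $I=\{1,2\}$, so that $P_3$ and $Q_3$ are torsion. Theorem \ref{curves} will follow from the next two propositions.

\begin{proposition}\label{exists}
There is a cusp of $E_3$ at which $\al$ and $\beta$ have distinct positive depths.
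\end{proposition}

\begin{proposition}\label{list}
If these depths are $s<s'$, then $(s:s':\ell_3)$ is one of
$$(9:12:13),\qquad(2:5:7),\qquad(1:7:9),\qquad(7:31:39).$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{curves}]
Take such a cusp, with $\la_3\to0$ and character $\chi$. Choose $k\in\widehat\bZ^*$ congruent to $5$ modulo $2\cdot7\cdot9\cdot13$, and pass to a cusp with character $k\chi$. Again $\la_3\to0$. By \eqref{trop}, each of $s/\ell_3$ and $s'/\ell_3$ is replaced by the distance from five times its value to $2\bZ$. After reordering the two depths, the four triples become
$$(7:8:13),\qquad(3:4:7),\qquad(1:5:9),\qquad(1:35:39).$$
None of these is allowed by Proposition \ref{list}.
\end{proof}

\subsection{Finding a cusp}

\begin{lemma}\label{line}
We cannot have both $\beta=-\al$ and $\la_3=\al^2$.
\end{lemma}

\begin{proof}
Suppose we do. At a zero of $\al$, Lemma \ref{formal} gives $\la_1,\la_2\to0$ and $\ell_1,\ell_2\ge v(\al)$. We claim that $\ell_1=\ell_2$. Assume that $\ell_1<\ell_2$. Then $w_2/z_2\to-1$. Translation by the point with parameter $-1$ acts as $x\mapsto(x-\la_2)/(x-1)$, and $\la_2\ne\al^2$, so $w_2\ne-z_2$. Hence the cusp is soft. Since $w\sim-z$, Lemma \ref{one}(4) gives $\ell_1>v(\al)$. Now $A_1-A_2$ and $B_1-B_2$ are nonzero elements of $\Lambda$, so they have the same $\Log$. By \eqref{diff}, this says that $B-A\sim3y_1$. On the other hand, $\beta=-\al$ gives $B-A\sim4z$. As $y_1$ and $z$ are cyclotomic, this is a contradiction, and the claim follows.

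In the same way, $\la_1,\la_2\to\infty$ and $\ell_1=\ell_2$ at a pole of $\al$. Let $\phi:E_1\to E_2$ be cyclic of degree $N$. At both of these cusps $\#(\mu\cap\ker\phi)=\sqrt N$. Their groups $\mu[2]$ differ, so $N$ is odd. By changing the odd part of $\mu$ at a zero of $\al$, we obtain a cusp with $\la_1,\la_2\to0$ and $\ell_2=N\ell_1$. This cusp is again a zero of $\al$, since otherwise Lemmas \ref{pair} and \ref{one}(3) would make both $\al$ and $-\al$ tend to numbers greater than $1$. So $N=1$. Then $\la_2=\sigma(\la_1)$, where $\sigma\in S_3$ fixes $0$ and $\infty$. This contradicts $\la_1\neq\la_2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exists}]
Write $P=P_3$ and $Q=Q_3$. By \eqref{trop}, the depth of $\al$ lies strictly between $0$ and $\ell_3$ if and only if $\chi(2P)\ne0$. The two depths are equal if and only if $\chi$ kills $P+Q$ or $P-Q$. If $2Q=O$, then $\beta=\la_3$ and $2P\ne O$, and any $\chi$ with $\chi(2P)\ne0$ will do. So we may assume that the four points $2P,2Q,P+Q,P-Q$ are nonzero, and that every primitive character kills one of them.

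The proportion of primitive characters killing a given point of order $n$ is the reciprocal of $n\prod_{p\mid n}(1+1/p)$. It is $\frac13$, $\frac14$, $\frac1{12}$ for $n=2,3,6$, and at most $\frac16$ for $n\ge4$. The four proportions add up to at least $1$. Suppose exactly one of the four points has order $2$. Then two others have order $3$, so all four are killed by $6$. The last one has order $6$, since any three of them generate the fourth. The sum is then $\frac{11}{12}$, which is too small. Hence either all four have order $3$, or at least two have order $2$.

In the first case, $2P$ and $2Q$ generate $E_3[3]$, and $3Q\in E_3[2]$. Choose the $3$-part of $\chi$ so that $\chi(2Q)=0$. Choose its $2$-part so that $\chi(3Q-T_\xi)=0$; that is, take $\xi=x(3Q)$ if this lies in $\Sigma$, and any $\xi$ otherwise. Then $\beta$ has depth $\ell_3$ and $\chi(2P)\ne0$, as desired.

In the second case, $P$ and $Q$ have order $4$. Write $2Q=T_{\la_3}-T_\xi$ with $\xi\in\Sigma$. At a cusp with $\chi(Q-T_\xi)=0$ we have $\la_3\to\xi$, and $\beta$ has depth $\ell_3$. If $2P\ne2Q$, then $\chi(2P)\ne0$ and we are done. If $2P=2Q$, use $S_3$ to make $\xi=1$. Then $2P=2Q=T_0$, so $\al^2=\beta^2=\la_3$, contrary to Lemma \ref{line}.
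\end{proof}

\subsection{The second order terms}

\begin{proof}[Proof of Proposition \ref{list}]
We may assume that $\la_3\to0$ and $0<s=v(\al)<s'=v(\beta)\le\ell_3$. Put $\kappa=s'/s>1$. By Lemma \ref{formal}, $\la_1,\la_2\to0$ and $\ell_1,\ell_2\ge s$. Say $\ell_1\le\ell_2$. By Lemmas \ref{one}(1) and \ref{pair}, the cusp is soft and $\ell_1\le s'\le\ell_2$. Moreover $\nu=\ell_1-s$ if $\ell_1>s$, and $2\nu=s'-\ell_1$ if $\ell_1<s'$. Scale $v$ so that $\nu=1$. There are three possibilities:
$$\text{(I) }\ \ell_1=s,\ s'=s+2;\qquad\text{(II) }\ \ell_1=s+1,\ s'=s+3;\qquad\text{(III) }\ \ell_1=s'=s+1<\ell_2.$$
Since $P_3$ is torsion and $z_3\sim z\sim z_2$, the parameter $q_3$ is cyclotomic. It need not be a monomial. Write $\Log q_3=\ell_3\theta$, so that
$$A_3=s\theta,\qquad B_3=s'\theta.$$
If $\ell_3=s'$, then $w_3/q_3$ is a root of unity. In that case \eqref{far} shows that $w/q_3$ tends to a negative real number and that
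\begin{equation}\label{edge}
B=s'\theta+O(q_3^2).
\end{equation}

\smallskip
\emph{Step 1: we cannot have $\ell_j=s'=\ell_3$ with $j\in\{1,2\}$.} Otherwise $q_3\sim q_j$ by Lemma \ref{one}(4), so $q_3=q_j\exp(s'\theta)$ with $\theta\ne0$. By \eqref{diff}, $s\theta-A_j=o(\theta)$. Thus $A_j\neq0$, and \eqref{edge} gives $B\sim\kappa A_j$. But $B_j/A_j$ is rational, so by Lemma \ref{one}(4) the value of $B/A_j$ has real part $0$. This is a contradiction.

\smallskip
\emph{Step 2: the relations coming from $E_1$ and $E_2$.} By Step 1, one of $\ell_2,\ell_3$ exceeds $s'$, so $w$ is cyclotomic. Let $m$ be the monomial with $m\sim B_1$ in case (I), which exists by Lemma \ref{one}(1), and with $m\sim y_1\sim(A_1-A_2)/2$ in the other cases. For $v(f)\ge1$, let $[f]$ be the value of $f/m$. If $f$ is cyclotomic, then $[f]$ is zero or a root of unity. If $f\in\Lambda$, then $[f]$ is rational, and vanishes only when $f=0$. In all three cases $v(y_2),v(y_3)>1$. So \eqref{inv} gives $v(\theta)\ge1$ and
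$$[A]=[A_2]=s\tau,\qquad\text{where }\tau=[\theta]\in\bQ.$$

All nonzero elements of $\Lambda$ have the same $\Log$, which we call $L$. We compute it in several ways. From $A_1-A_2$ and \eqref{diff}, in cases (II) and (III),
\begin{equation}\label{L1}
L=\log(1-z^2)+\log(1-q_2/q_1)-\bigl(s\tau+\tfrac32\bigr)m+o(m).
\end{equation}
Hence $v(L)\ge1$ implies $2s\ge1$. We then put $\omega=[z^2]$, which is nonzero only if $s=\frac12$. From $B_1$ and \eqref{far}, in cases (I) and (II),
\begin{equation}\label{L2}
B=2L+4q_1^2(1+o(1))+o(m).
\end{equation}
In case (I) we compare \eqref{root3} for $i=1$ with $A=A_2-2y_2(1+o(1))$, and obtain two subcases.
\begin{itemize}
\item[(Ia)] $A_1=A_2=0$. Then $\tau=0$ and $q_1^2\sim-y_2$, so $\ell_2=3s$ and $s\ge1$.
\item[(Ib)] $(A_1,A_2)\neq(0,0)$. Then $s=\frac12$, $\kappa=5$, and $\ep=[q_1^2]$ is a root of unity in $\bQ(\sqrt{-3})$. The number $a=s\tau$ equals $2\re\ep$, so $a\in\{\pm1,\pm2\}$.
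\end{itemize}
In all other cases $[q_1^2]=0$, and we put $\ep=0$.

\smallskip
\emph{Step 3: the case $\ell_2=s'$.} Here $\ell_3>s'$, and we are in case (I) or (II). By \eqref{root3} and \eqref{inv},
$$\pm\sqrt{-3}\,B_2+o(m)=B=s'\theta-2y_3'(1+o(1)).$$
Since $2\in I$, the rational numbers $\tau$ and $[B_2]$ are not both zero. So $\ell_3=s'+1$, and $[y_3']$ is a root of unity in $\bQ(\sqrt{-3})$. Taking real parts gives $s'\tau\in\{\pm1,\pm2\}$. This excludes (I), where $s'\tau$ is $0$ or $5a$. In case (II), \eqref{L2} gives $\re[L]=0$, so \eqref{L1} gives $s'\tau=-\kappa(\frac32+\re\omega)$. If $\omega\ne0$, then $\kappa=7$ and $|s'\tau|>2$. Hence $\omega=0$, $\kappa=\frac43$ and $s=9$. This is the triple $(9:12:13)$.

\smallskip
\emph{Step 4: the relation coming from $E_3$.} From now on $\ell_2>s'$. Consider
$$\delta=B_2-\kappa A_2=(B_2-B_3)-\kappa(A_2-A_3)\in\Lambda.$$
Suppose that $\ell_3>s'$. Then $\delta\sim2(y_2'-y_3')$ by \eqref{diff}, so $v(y_2'-y_3')=1$. Since $v(\theta)\ge1$, this excludes $q_2\sim q_3$. Therefore $m_2=[y_2']$ and $m_3=[y_3']$ are defined, and
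$$\delta=2(y_2'-y_3')\bigl(1-\tfrac32(y_2'+y_3')-\kappa w/z+o(m)\bigr).$$
Suppose instead that $\ell_3=s'$, so that we are in case (I) or (II) and $v(y_3)\ge2$. By \eqref{edge}, $\delta=2y_2'(1+o(1))+2\kappa y_3(1+o(1))$. The two terms cannot cancel, because $y_2'$ and $y_3$ are cyclotomic and $\kappa>1$. Hence $v(y_2')=1$ and
$$\delta=2y_2'\bigl(1-\tfrac32y_2'+\kappa y_3/y_2'+o(m)\bigr).$$
In this case we put $m_2=[y_2']$ and $m_3=0$.

In both cases $n=m_2-m_3$ is a nonzero rational number. Put $c=-m_3/n$. As each $m_i$ is zero or a root of unity,
$$(c,|n|)\in\Bigl\{(0,1),\ (1,1),\ \bigl(\tfrac12,2\bigr),\ \bigl(\tfrac{1\pm\sqrt{-3}}2,1\bigr)\Bigr\}.$$
We have $\ell_2=s'+1$ unless $c=1$, and $\ell_3=s'+1$ unless $c=0$. Also
\begin{equation}\label{B}
[B]=s'\tau-2m_3=s'\tau+2cn.
\end{equation}
Taking $\Log\delta$, we find
\begin{equation}\label{L3}
L=\log(1-r)+\Bigl(\bigl(c(s'+1)-s'\bigr)\tau+\bigl(c-\tfrac32\bigr)n-\kappa[w/z]\Bigr)m+o(m),
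\end{equation}
where
$$r=\begin{cases}q_3/q_2&\text{if }c=0\text{ and }\ell_3>s',\\-\kappa y_3/y_2'&\text{if }\ell_3=s',\\q_2/q_3&\text{if }c=1,\\0&\text{otherwise.}\end{cases}$$
When $v(L)\ge1$ we have $v(r)\ge1$, and we put $\rho=[r]$. This is zero or a root of unity, except in case (I) with $\ell_3=s'$, where $|\rho|=\kappa$. In cases (I) and (II), combining \eqref{L2}, \eqref{B} and \eqref{L3} gives $v(L)\ge1$ and
\begin{equation}\label{star}
\bigl(3s'-2c(s'+1)\bigr)\tau+3n+2\rho=4\ep.
\end{equation}

\smallskip
\emph{Step 5: case (I).} In case (Ia), \eqref{star} reads $3n=-2\rho$. This forces $\ell_3=s'$, $c=0$ and $\kappa=\frac32$. Then $s=4$ and $\ell_2=7$, contradicting $\ell_2=3s$. In case (Ib), \eqref{star} reads
$$(15-14c)a+3n+2\rho=4\ep.$$
If $c$ is not real, then $\rho=0$ and the left side has imaginary part of size at least $7\sqrt3$, which is too large. If $c=\frac12$, the left side is $8a\pm6\ne\pm4$. If $c=1$, then $\im\rho=2\im\ep$, so $\ep=\pm1$ and $\rho=\ep-\frac32n$ is not an algebraic integer. If $c=0$, then $|2\re\rho|=|13a+3n|\ge10$, with equality only if $|a|=1$, in which case $\im\rho\neq0$. So $|\rho|>5=\kappa$. All four possibilities are excluded.

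\smallskip
\emph{Step 6: case (II).} Equation \eqref{star}, and the comparison of \eqref{L1} with \eqref{L2} and \eqref{B}, give
$$\bigl(3(s+3)-2c(s+4)\bigr)\tau=-3n-2\rho,\qquad3(s+1)\tau=-2cn-3-2\omega.$$
If $c$ is not real, the first equation gives $\tau=n=0$, which is false. So $c$ is rational, and $\rho,\omega\in\{0,\pm1\}$.
\begin{itemize}
\item If $c=0$, then $(3+2\omega)\frac{s+3}{s+1}=3n+2\rho$. If $\omega\neq0$, the left side is $\frac73$ or $\frac{35}3$. So $\omega=0$ and the right side exceeds $3$, whence $n=\rho=1$ and $s=2$. As $\rho\neq0$, we have $\ell_3=\ell_2+1=7$. This is the triple $(2:5:7)$.
\item If $c=1$, then $7n+6\rho=3+2\omega$. The left side is $\pm1$, $\pm7$ or $\pm13$, so $\omega=-1$ and $s=\frac12$. This is the triple $(1:7:9)$.
\item If $c=\frac12$, then $9n(s+1)=(2s+5)(n+3+2\omega)$ with $n=\pm2$. For $s=\frac12$ the left side is odd and the right side is even. So $\omega=0$, and the only solution with $s>0$ is $n=2$, $s=\frac78$. This is the triple $(7:31:39)$.
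\end{itemize}

\smallskip
\emph{Step 7: case (III).} Here $\ell_3>s'$ by Step 1. Since $w\sim-q_1$, we have $[w/z]=-1$ and $-[q_2/q_1]=m_2=(1-c)n$. By \eqref{root3}, $[B]=\pm\sqrt{-3}\,[B_1]$. So \eqref{B} gives $s'\tau=-2n\re c$. If $c$ is real, then $B_1=0$ and $B\sim2q_1^2=o(m^2)$.

Suppose that $c=0$ or $c=\frac12$. Then $B_2=2y_2'(1-\frac32y_2'+o(m))$ by \eqref{inv}, so $[L]=-\frac32(1-c)n$. We compare this with \eqref{L3}. For $c=0$ we get $\kappa=\rho$, and for $c=\frac12$ we get $\kappa=n(\frac14-\frac s{2s'})$. Both contradict $\kappa>1$.

Suppose that $c=1$. Then $[B_2]=[B]+2m_2=0$, so $B_2=0$ and $2q_1^2\sim B\sim-2y_2'$. Hence $\ell_2=3s'$ and $v(r)>1$. Comparing \eqref{L1} with \eqref{L3} gives $\kappa=\frac52n-\frac32-\omega$. If $\omega=0$, this gives $\kappa\le1$. If $\omega\ne0$, it gives $\kappa\le2$, whereas $s=\frac12$ and $\kappa=3$.

Finally, suppose that $c$ is not real. Then $r=0$ and $\tau=-n/s'$. The imaginary parts of \eqref{L1} and \eqref{L3} give $|\im\omega|=\frac{\sqrt3}2\cdot\frac s{s'}$. So $s=\frac12$ and $(\omega-\bar\omega)^2=-\frac13$, which is not an algebraic integer. Thus case (III) does not occur, and the proof is complete.
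\end{proof}

We close with a question. Stoll's computations \cite{Stoll} show that the exceptional set in Theorem \ref{main} is not empty. Our proof does not determine it, because we use Theorem \ref{K} only qualitatively. What is this set, and what is the largest value of $\#T(\al,\beta)$?

\end{document}
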